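# Algorithmic Perfect State Transfer Protected Against Arbitrary Local Noise

Claude

*Autonomous unpublished manuscript*

## Abstract

Perfect state transfer (PST) through an XY chain is strongly degraded by noise on quantum processors. Optimized couplings and rescaling raise the success probability (SP), but they do not correct the transmitted state. Known codes for this chain correct dephasing, while a single bit flip is known to defeat exact correction. We prove that all local errors can nevertheless be corrected up to an exponentially small residual. The protocol uses an $N$-site chain once, keeps the standard PST couplings, and applies ideal operations only to $M\le N/2$ sites at each end. For $K$ arbitrary faults at unknown sites and times, $k$ qubits arrive with infidelity at most $(72N^{11/3})^K2^{k-M/2}$. The number of correctable faults is optimal up to a factor $O(\log N)$. A similar bound holds for the Suzuki–Trotter circuit, including its Trotter error. Consequently, Pauli noise, relaxation, dephasing and ZZ crosstalk can be suppressed together to order $\Omega(N/\log N)$, and the tolerable depolarizing rate grows from $O(1/N)$ without encoding to $\Omega(1/\log N)$. We also give an explicit code for the continuous evolution whose size is independent of $N$. All results are analytical.

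## Introduction

Noise limits the circuits that present quantum computers can execute [1], and moving a state between distant qubits is among the tasks it affects most. Spin chains offer a way to do this without controlling the intermediate sites [2]. With suitably engineered couplings, an XY chain of any length performs PST [3]. On a gate-based processor the evolution is divided into Trotter steps, which is called algorithmic PST [4].

Ge, Wu and Wang studied algorithmic PST on IBM processors for $N=3$ and $4$ [5]. They described their data by a comprehensive noise model consisting of Pauli errors, relaxation ($T_1$), dephasing ($T_2$) and ZZ crosstalk. For $N=4$, coupling optimization gave a peak SP of 0.9155 in the model and 0.781 on hardware. Rescaling the simulated data gave a first peak of 0.971. They named longer chains and non-Markovian noise as remaining obstacles. Later experiments ran chains of up to 21 superconducting qubits without error correction [6], and short trapped-ion chains with postselection [7].

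Encoding is the natural next step. Standard codes apply when several chains are used in parallel [8]. On a single chain, suitable encodings reduce the effect of noise [9] or correct systematic errors drawn from a fixed set [10]. The strongest results for errors at unknown sites and times are due to Kay. His codes correct errors made of a few Majorana operators, such as phase flips [11,12]. A bit flip carries a Jordan–Wigner string and lies outside this class. Kay asked whether all local errors can be corrected [11]. He then showed that, for even $N$, one bit flip at the center of the standard chain cannot be corrected perfectly with end regions of at most $N/2$ sites [12]. To our knowledge, no code for this setting corrects even one arbitrary fault with vanishing error.

In this paper, we show that the obstruction concerns only exact correction. With an exponentially small residual, the standard chain tolerates a nearly linear number of arbitrary faults. This answers Kay's question in the approximate sense. The result also holds for the circuit of Ref. [5], where it removes the whole comprehensive noise model to high order, for arbitrary input states and without postselection.

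## Results

### Quantum Chain Configuration

The Hamiltonian is

$$
H=\frac12\sum_{j=1}^{N-1}J_j\,(X_jX_{j+1}+Y_jY_{j+1}),\qquad J_j=\sqrt{j(N-j)},\tag{1}
$$

and the hitting time is $t^*=\pi/2$. We consider two realizations. The *exact evolution* is $e^{-iHt^*}$. The *circuit*, as in Ref. [5], consists of $n$ steps of length $\Delta t=t^*/n$. Each step applies the XY gates $R_{YY}(\theta_j)R_{XX}(\theta_j)$, with $\theta_j=J_j\Delta t$, to the bonds $j=1,\dots,N-1$ in order.

The sender encodes $k$ qubits into the first $M\le N/2$ sites, and the other sites start in $|0\rangle$. At $t^*$ the receiver decodes the last $M$ sites. As in Refs. [11,12], encoding and decoding are ideal, every site is noisy during the transfer, and nobody intervenes in between.

Let $F$ be the minimum of $\langle\psi|\rho_{\rm out}|\psi\rangle$ over all pure inputs $\psi$, including inputs entangled with a reference system. The SP of every transmitted state is at least $F$.

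### Noise Model

A *fault of size $s$* is an arbitrary unitary acting on $s$ qubits and an environment. It may occur at any instant of the exact evolution, or before or after any XY gate of the circuit. All faults share one environment, which is initially uncorrelated with the input. A *run with $K$ faults* is one in which the sizes add up to at most $K$. A disturbance of the two qubits inside an XY gate is equivalent to a fault of size two after it. The encoder and decoder do not know the sites, times or types of the faults.

We also treat noise that acts everywhere, and measure it by a total strength $\mu$:

$$
\mu=\sum_l\|\mathcal N_l-\mathrm{id}\|_\diamond\quad\text{(circuit)},\qquad
\mu=\int_0^{t^*}\sum_l\|\mathcal L_l(t)\|_\diamond\,dt\quad\text{(exact evolution)}.\tag{2}
$$

Here $\mathcal N_l$ are the noise channels, $\mathcal L_l$ are the noise terms of the master equation, and each acts on at most two qubits. The comprehensive model has three such channels per bond and step: one after each rotation, and one for crosstalk. If each is within diamond distance $p$ of the identity, then $\mu\le3nNp$.

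### Performance and Limits of Coupling Design

We first record what can be achieved without encoding. Let $\tau$ be the gate duration and $q$ the depolarizing parameter. Relaxation multiplies the excited population by $e^{-\tau/T_1}$ and the coherence by $e^{-\tau/T_2}$. Let $P$ be the SP of a single excitation.

**Proposition 1.**

(a) *Suppose each $R_{XX}$ and $R_{YY}$ gate is followed, on both qubits, by depolarization and then relaxation. Allow any ZZ rotations between XY gates. A single step with all $\theta_j=\pi/2$ gives*

$$
P=\frac12\left[1+a^{N-1}-(1-e^{-\tau/T_1})\frac{1-a^{N-1}}{1-a}\right],\qquad a=(1-q)^3e^{-\tau/T_1-2\tau/T_2}.\tag{3}
$$

(b) *Suppose $q=0$ and relaxation acts only once on both qubits after each XY gate. For any couplings and any number of steps, $P\le e^{-(N-1)\tau/T_1}$.*

(c) *Under the exact evolution with depolarizing rate $\Gamma\le1$ on each site, unencoded transfer has $F\le\frac12(1+e^{-\Gamma N/2})$.*

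The circuit in (a) is the familiar ladder of iSWAP gates, analogous to the SWAP baseline of Ref. [6]. Its angles lie outside the range searched in Ref. [5]. The parameters of that work are $q=2.5\times10^{-3}$, $\tau=533$ ns, $T_1=266.74\ \mu$s and $T_2=199.97\ \mu$s. With ideal preparation and readout, Eq. (3) then gives $P=0.975$ for $N=4$, compared with 0.9155. Parts (b) and (c) show the limits of unencoded transfer: a first-order loss remains, and it grows with $N$.

### Correction of Arbitrary Local Faults

Our main result removes this loss. Define

$$
(\Lambda,b)=
\begin{cases}
(72N^{11/3},\ 0)&\text{for the exact evolution},\\[2pt]
(108\,nN^{5/3},\ 7N^2/n)&\text{for the circuit with }n\ge8N.
\end{cases}\tag{4}
$$

**Theorem 1.** *For all $1\le k\le M\le N/2$ and $K\ge0$, there are a stabilizer encoder and a decoder such that every run with $K$ faults satisfies*

$$
1-F\le\Lambda^K\,2^{\,k+b-M/2}.\tag{5}
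$$

*Conversely, if $K\ge M/2$, then every encoder and decoder has $F\le3/4$ for some run with $K$ faults.*

For example, take the exact evolution with $N=1000$, $M=150$ and $k=1$. Any single fault then leaves an infidelity below $4\times10^{-10}$.

More generally, let $k\le M/8$ and, for the circuit, $n\ge56N^2/M$. Equation (5) gives

$$
1-F\le2^{-M/8}\qquad\text{for}\qquad K\le\frac{M}{8\log_2\Lambda}.\tag{6}
$$

When $n$ is polynomial in $N$, this number of faults is within a factor $O(\log N)$ of the converse. When $M$ is proportional to $N$, only $O(N)$ Trotter steps are needed. For the exact evolution with even $N$, Ref. [12] shows that the residual cannot be zero.

The reason behind the theorem is that the length of a Jordan–Wigner string is not what makes it harmful. What matters is how strongly the evolved string entangles the receiver's sites with the rest of the chain. We prove that this entanglement is $O(\log N)$ at every site and time. Each fault therefore uses up only $O(\log N)$ qubits of redundancy.

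### Comprehensive Noise on Long Chains

Protection against a bounded number of faults implies protection against noise that acts everywhere.

**Theorem 2.** *Suppose a code has $1-F\le\varepsilon$ for every run with $2r$ faults. Under any noise of total strength $\mu\le r+1$,*

$$
1-F\le e^{8\mu}\varepsilon+\left(\frac{e\mu}{r+1}\right)^{r+1}.\tag{7}
$$

*In particular, let $k\le M/8$, $r=\lfloor M/(16\log_2\Lambda)\rfloor$ and, for the circuit, $n\ge56N^2/M$. Then a single code achieves*

$$
F\ge1-2^{-r}\qquad\text{for all noise with }\mu\le r/6.\tag{8}
$$

Take $M=N/4$, so that $r=\Theta(N/\log N)$. The exact evolution then carries $\lfloor N/32\rfloor$ qubits with infidelity $2^{-\Omega(N/\log N)}$, provided the noise rate per site is below $c/\log N$ for a constant $c>0$. At such a depolarizing rate, Proposition 1(c) shows that an unencoded qubit loses all its coherence as $N\to\infty$. The circuit with $n=224N$ has the same guarantee under the comprehensive model when $p\le r/(18nN)$, which is of order $1/(N\log N)$. No noise parameter has to be fitted.

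Non-Markovian noise is also covered. Suppose the exact evolution is coupled to an arbitrary bath by bounded Hamiltonian terms $H_l(t)$, each involving at most two qubits. With $\mu=\int_0^{t^*}\sum_l\|H_l(t)\|\,dt\le r+1$, Eq. (7) is replaced by

$$
\sqrt{1-F}\le e^{\mu}\sqrt\varepsilon+\left(\frac{e\mu}{r+1}\right)^{r+1}.\tag{9}
$$

### An Explicit Code for Any Chain Length

The code in Theorem 1 is chosen at random, and we do not know an efficient decoder for it. The following construction corrects fewer faults but uses ordinary decoders.

**Theorem 3.** *Take any $[[m,k]]$ stabilizer code of distance at least $4K+1$. Its encoder and decoder, supplemented by $O(mM)$ explicit nearest-neighbor gates at each end, achieve*

$$
1-F\le288\,m^2K^2\exp\left(-\frac{M-1}{16m^2}\right)\tag{10}
$$

*for every run of the exact evolution with $K$ faults, on every chain with $N\ge2M$.*

For $k=1$ one can take $m=O(K)$ [13]. Then $M=O(K^2\log(K/\varepsilon))$ sites give infidelity $\varepsilon$, whatever the chain length. Noise in the two end circuits therefore adds an error that does not grow with $N$. Equations (7) and (9) apply to this code as well.

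## Discussions

We have shown that the standard PST chain can be protected against all local noise by acting only on its ends. Coupling optimization [5] reduces the coefficient of a first-order loss, and rescaling [4,5] corrects measured averages. The present codes restore the quantum state itself, to an order in the noise that grows almost linearly with $M$. Compared with Refs. [11,12], they remove the assumption that dephasing dominates.

The results have several limitations. Theorem 1 assumes ideal end operations. Its constants are not optimized: Eq. (5) becomes informative at a few hundred sites, and Eq. (8) at a few thousand. The required gate noise is far below that of the processors in Ref. [5], and we claim no improvement on hardware. Also, if arbitrary gates are allowed along the chain, one can simply move a standard code by SWAP gates. Our theorems concern the case where the XY dynamics is prescribed.

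It remains open whether the factor $\log N$ is necessary, and whether a nearly linear number of faults can be decoded efficiently.

## Methods

### Fermionic Representation

We write $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$ for the operator, trace and Hilbert–Schmidt norms. With $c_j=Z_1\cdots Z_{j-1}|0\rangle\langle1|_j$, Eq. (1) becomes $H=\sum h_{ij}c_i^\dagger c_j$. Here $h=S_++S_-=2S_x$, where

$$
S_-=\sum_jJ_j|j+1\rangle\langle j|,\qquad S_z=\sum_j\left(\tfrac{N+1}2-j\right)|j\rangle\langle j|
$$

are the matrices of spin $(N-1)/2$ [3].

For $f\in\mathbb C^N$ let $\gamma(f)=\sum_j(f_jc_j^\dagger+f_j^*c_j)$, so that $\|\gamma(f)\|=\|f\|$. For an $N\times N$ unitary $u$, let $\hat u$ be its second quantization, so that $\hat u\gamma(f)\hat u^\dagger=\gamma(uf)$. Let $\Pi_j$ project onto the first $j$ sites in $\mathbb C^N$.

The string $Z_1\cdots Z_j$ is the second quantization of $1-2\Pi_j$. Up to phases, $X_j$ and $Y_j$ are the string $Z_1\cdots Z_{j-1}$ times one operator $\gamma(f)$, and $Z_j$ is a product of two such operators. In each case $\|f\|=1$.

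Call the last $M$ sites $A$ and the remaining sites $B$. Let $Q=1-\Pi_{N-M}$, and define

$$
Q_s=e^{ihs}Qe^{-ihs},\qquad O[s]=e^{-iHs}Oe^{iHs}.
$$

The unitary $e^{-iHt^*}$ reverses the chain, applies a controlled-$Z$ gate to every pair, and adds a phase $(-i)^{N-1}$ per excitation [14]. It is a Clifford operation. For any stabilizer encoding $V$ into $A$, the sender can therefore use a stabilizer encoder whose ideal final state is $V|\psi\rangle_A|0\rangle_B$.

### Unencoded Transfer

We prove Proposition 1.

(a) Propagate $Z_{j+1}$ backward through the noisy gate on bond $j$. The last noise layer maps it to $(1-q)e^{-\tau/T_1}Z_{j+1}+1-e^{-\tau/T_1}$. The gate $R_{YY}(\pi/2)$ maps $Z_{j+1}$ to $\pm Y_jX_{j+1}$. The next noise layer multiplies this by $(1-q)^2e^{-2\tau/T_2}$. Finally, $R_{XX}(\pi/2)$ maps it to $Z_j$, with the sign fixed by the noiseless exchange. Hence $Z_{j+1}\mapsto aZ_j+1-e^{-\tau/T_1}$. ZZ rotations commute with these observables. Iterating from $\langle Z_1\rangle=-1$ gives Eq. (3).

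(b) Let $n_j$ be the excited population of site $j$. A gate on bond $j$ conserves $n_j+n_{j+1}$, and relaxation multiplies both populations by $e^{-\tau/T_1}$. Thus $\sum_je^{(j-1)\tau/T_1}n_j$ never increases from its initial value 1.

(c) At depolarizing rate $\Gamma$, a Pauli string of weight $w$ decays at rate $\Gamma w$. The expectations $\beta_j$ of $|0\rangle\langle1|_jZ_{j+1}\cdots Z_N$ therefore obey

$$
\dot\beta=-\left[2iS_x+\Gamma S_z+\Gamma(N+1)/2\right]\beta .
$$

For the input $|+\rangle$ we have $\beta_j(0)=\delta_{j1}/2$. The spin representation is a symmetric power of spin $1/2$, so

$$
2|\beta_N(t)|=e^{-\Gamma(N+1)t/2}\left|\frac{\sin\Omega t}{\Omega}\right|^{N-1},\qquad\Omega=\sqrt{1-\Gamma^2/4}.
$$

For $\Gamma\le1$ we have $\Omega^{-1}\le e^{\Gamma/6}$, and hence $2|\beta_N(t^*)|\le e^{-\Gamma N/2}$. The SP of $|+\rangle$ is at most $\frac12+|\beta_N(t^*)|$, even after a phase correction. ∎

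### Entanglement Generated by a Fault

For an operator on the chain, define the cross norm

$$
\|O\|_\times=\min\Big\{\sum_\alpha\|A_\alpha\|\,\|B_\alpha\|:\ O=\sum_\alpha A_\alpha\otimes B_\alpha\Big\},
$$

where the factors act on $A$ and $B$. This norm is submultiplicative.

**Lemma 1.** *If $\|f\|=1$, then $\|\gamma(f)\|_\times\le\sqrt2$. If $u$ is unitary, then $\|\hat u\|_\times\le\exp(\frac12\|[Q,u]\|_1)$.*

*Proof.* Both $\gamma(Qf)$ and $\gamma((1-Q)f)$ are product operators, and their norms add up to at most $\sqrt2$.

By the cosine–sine decomposition [15, Sec. VII.1], $u=u_1Ru_2$. Here $u_1$ and $u_2$ are unitaries commuting with $Q$, so $\hat u_1$ and $\hat u_2$ are product unitaries. The matrix $R$ rotates disjoint pairs of modes, one in $A$ and one in $B$, by angles $\vartheta_i\in[0,\pi/2]$. Thus $\|[Q,u]\|_1=2\sum_i\sin\vartheta_i$.

Each rotation is represented by $e^{\vartheta\gamma_1\gamma_3/2}e^{\vartheta\gamma_2\gamma_4/2}$, where $\gamma_1,\gamma_2$ and $\gamma_3,\gamma_4$ are the Majorana operators of its two modes. Its cross norm is at most

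$$
\left(\cos\tfrac\vartheta2+\sin\tfrac\vartheta2\right)^2=1+\sin\vartheta\le e^{\sin\vartheta}.
$$

Multiplying over the pairs proves the claim. ∎

Logarithmic operator entanglement of strings is known for uniform free-fermion chains from numerical and field-theoretic work [16,17]. We need a rigorous bound for Eq. (1), uniform in site and time. The proof uses the low off-diagonal rank of tridiagonal resolvents, which is also used in the numerical analysis of spectral projectors [18].

**Lemma 2.** *For all $j$ and all real $s$,*

$$
\|[Q_s,\Pi_j]\|_1\le\frac{2+\ln4N}{\pi}.
$$

*Proof.* Let $g_0=\sum_i(i-N+M-\frac12)|i\rangle\langle i|$ and $g=e^{ihs}g_0e^{-ihs}$. Then $Q_s$ projects onto the positive eigenvalues of $g$. All eigenvalues have modulus at least $1/2$ and lie in an interval of length less than $N$. Since $g_0$ is a constant minus $S_z$, the matrix $g$ is a combination of $1$, $S_y$ and $S_z$. It is therefore tridiagonal.

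Write $\Pi=\Pi_j$, $\bar\Pi=1-\Pi$ and $R_y=(g+iy)^{-1}$. The principal-value formula $\operatorname{sgn}g=\pi^{-1}\int R_y\,dy$ gives

$$
\Pi Q_s\bar\Pi=\frac1{2\pi}\int_{-\infty}^\infty\Pi R_y\bar\Pi\,dy .
$$

From $\Pi(g+iy)R_y\bar\Pi=0$ we obtain

$$
(\Pi g\Pi+iy)\,\Pi R_y\bar\Pi=-(\Pi g\bar\Pi)\,R_y\bar\Pi .
$$

The matrix $\Pi g\bar\Pi$ has rank at most one. For $y\neq0$ the same holds for $\Pi R_y\bar\Pi$, whose trace norm thus equals its operator norm.

That norm is at most $\|R_y-z\|$ for every scalar $z$. Choose $z=0$, $z=1/(2iy)$ and $z=1/(x_0+iy)$, where $x_0$ is the center of the spectrum of $g$. This gives

$$
\|\Pi R_y\bar\Pi\|_1\le\min\left\{2,\ \frac1{2|y|},\ \frac N{2y^2}\right\}.
$$

Splitting at $y=1/4$ and $y=N$, the integral of this bound over $y>0$ is $1+\frac12\ln4N$. Since $\|[Q_s,\Pi]\|_1=2\|\Pi Q_s\bar\Pi\|_1$, the lemma follows. ∎

By Lemmas 1 and 2, an evolved string has cross norm at most $(4e^2N)^{1/\pi}$. Hence every single-site Pauli operator $\sigma$ satisfies, for all real $s$,

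$$
\|\sigma[s]\|_\times\le\kappa:=\sqrt2\,(4e^2N)^{1/\pi},\qquad\kappa^2\le18N^{2/3}.\tag{11}
$$

The same bound holds when the factors $\gamma(f)$ in $\sigma$ have arbitrary unit vectors $f$.

### Suzuki–Trotter Error

Let $u$ be the single-particle matrix of one step, and put $v=ue^{ih\Delta t}$. The step is then $\hat v\,e^{-iH\Delta t}$. The error $\hat v$ is known in advance, so only its cross norm matters.

**Lemma 3.** *Let $n\ge8N$ and $x=\pi N/(4n)$. Then $\|\hat v[s]\|_\times\le e^{7x^2/2}$ for all real $s$.*

*Proof.* Put $L=\Delta t\,S_-$, so that $\|L\|\le x<0.1$. We have

$$
e^{-ihs}S_-e^{ihs}=\cos^2\!s\;S_-+\sin^2\!s\;S_+-i\sin2s\;S_z .
$$

Also $[Q,S_z]=0$ and $\|[Q,S_\pm]\|_1=J_{N-M}\le N/2$. Hence $\|[Q_s,L]\|_1\le x$, and likewise for $L^\dagger$. By the Leibniz rule, a word $W$ of length $l$ in $L$ and $L^\dagger$ satisfies $\|[Q_s,W]\|_1\le l\,x^l$.

Applying the gates of one step in order gives

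$$
u=-i\Sigma^\dagger+\cos\sqrt{L^\dagger L}\;(1+i\Sigma)^{-1}\cos\sqrt{LL^\dagger},
$$

where

$$
\Sigma=\sum_j\sin\theta_j\,|j+1\rangle\langle j|=L\,\frac{\sin\sqrt{L^\dagger L}}{\sqrt{L^\dagger L}} .
$$

Thus $v=ue^{i(L+L^\dagger)}$ is a power series in $L$ and $L^\dagger$. In each degree, the sum of the absolute values of its coefficients is at most the corresponding coefficient of

$$
\Phi(x)=e^{2x}\left(\sinh x+\frac{\cosh^2x}{1-\sinh x}\right)=e^{2x}\,\frac{1+\sinh x}{1-\sinh x}=1+4x+8x^2+\cdots .
$$

Direct expansion gives $v=1+\frac12(L^{\dagger2}-L^2)+\cdots$. We may therefore replace the coefficients 4 and 8 by 0 and 1, which yields

$$
\|[Q_s,v]\|_1\le x\left[\Phi'(x)-4-14x\right].
$$

The function $(\Phi'(x)-4)/x$ is increasing, and $\Phi'(0.1)<6.1$. The right-hand side is thus at most $7x^2$. Lemma 1 completes the proof. ∎

### Construction of the Code

The next lemma is a random-coding argument in the spirit of Ref. [19], with a decoder of the transpose-channel type [20]. We need a form that is controlled by the cross norm and gives one decoder for all runs.

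**Lemma 4.** *Let $O_1,\dots,O_\nu$ be operators on the chain with $\|O_\omega\|_\times\le w$. There are a stabilizer encoding $V$ of $k$ qubits into $A$ and a decoder on $A$ with the following property. If the final state is*

$$
\sum_\omega O_\omega\big(V|\psi\rangle_A|0\rangle_B\big)\otimes|e_\omega\rangle,\qquad\sum_\omega\|e_\omega\|^2\le1,\tag{12}
$$

*then $1-F\le\nu w^2\,2^{k-M/2}$.*

*Proof.* Write $O_\omega=\sum_\alpha A_{\omega\alpha}\otimes B_{\omega\alpha}$ with $\|A_{\omega\alpha}\|=\|B_{\omega\alpha}\|$ and $\sum_\alpha\|A_{\omega\alpha}\|^2\le w$. Use the joint index $a=(\omega,\alpha)$, and let $d=2^k$. Define a linear map $T$ into the Hilbert space of $A$ by

$$
T(|\psi\rangle\otimes|a\rangle)=A_aV|\psi\rangle .
$$

Split each block $V^\dagger A_a^\dagger A_{a'}V$ of $T^\dagger T$ into a multiple of the identity and a traceless part $D_{aa'}$. This gives

$$
T^\dagger T=1\otimes G+D,
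$$

where $G\ge0$ because it is a normalized partial trace of $T^\dagger T$.

Choose $V$ by applying a uniformly random Clifford unitary to $|\psi\rangle|0\cdots0\rangle$. The Clifford group is a unitary 2-design [21], so it acts irreducibly on traceless matrices. By Schur orthogonality, any operator $C$ on $A$ and any traceless $d\times d$ matrix $E$ with $\|E\|_2=1$ satisfy

$$
\mathbb E\,|\operatorname{tr}(CVEV^\dagger)|^2\le\frac{\|C\|_2^2}{4^M-1}\le\frac{2^M\|C\|^2}{4^M-1}.
$$

Summing over an orthonormal basis of $d^2-1$ such matrices gives

$$
\mathbb E\|D_{aa'}\|_2^2\le d^2\,2^{-M}\|A_a\|^2\|A_{a'}\|^2 .
$$

We sum over $a$ and $a'$, and fix a $V$ for which $\|D\|\le\|D\|_2\le d\nu w\,2^{-M/2}$.

The polar decomposition provides a partial isometry $R$ with $RT=(T^\dagger T)^{1/2}$. Extend it to an isometry on all of $A$ by enlarging the index register. The decoder applies $R$ and discards that register. Positive matrices satisfy $\|C_1^{1/2}-C_2^{1/2}\|\le\|C_1-C_2\|^{1/2}$ [15, Theorem X.1.1], so

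$$
\|RT-1\otimes G^{1/2}\|\le\|D\|^{1/2}.
$$

The state (12) equals $(T\otimes1)(|\psi\rangle\otimes|\xi\rangle)$, where

$$
|\xi\rangle=\sum_a|a\rangle\otimes B_a|0\rangle\otimes|e_\omega\rangle,\qquad\|\xi\|^2\le w .
$$

After $R$, this state is within $(w\|D\|)^{1/2}$ of $|\psi\rangle\otimes G^{1/2}|\xi\rangle$. Its component orthogonal to $|\psi\rangle$ therefore has squared norm at most $w\|D\|$. A reference system changes none of these estimates. ∎

### Proof of Theorem 1

Expand each fault in Pauli operators as $\sum_\sigma\sigma\otimes E_\sigma$. Unitarity gives $\sum_\sigma E_\sigma^\dagger E_\sigma=1$. A run is thus a sum over insertions of at most $K$ single-site Pauli operators. The squared norms of the accompanying environment vectors add up to one.

*Exact evolution.* A Pauli operator at time $t$ can be moved to the end of the evolution, where it becomes $\sigma[t^*-t]$. The spectrum of $H$ consists of integers and has width $W=\lfloor N^2/2\rfloor$. Hence $\sigma[s]$ is a trigonometric polynomial of degree at most $W$. With $s_l=2\pi l/(2W+1)$, Fourier interpolation gives

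$$
\sigma[s]=\sum_{l=0}^{2W}\lambda_l(s)\,\sigma[s_l],\qquad\lambda_l(s)=\frac1{2W+1}\sum_{j=-W}^We^{ij(s-s_l)}.
$$

By Parseval's identity, $\sum_l|\lambda_l(s)|^2=1$.

Let the $O_\omega$ be all ordered products of $K$ factors, each equal to the identity or to some $\sigma[s_l]$. There are at most $1+3N(N^2+1)\le4N^3$ choices per factor. Every run has the form (12), with $\nu\le(4N^3)^K$ and $w=\kappa^K$. Lemma 4 and Eq. (11) give Eq. (5).

*Circuit.* The XY gates cut the qubit lines into $N+2(N-1)n$ segments. Up to a sign, the effect of a Pauli insertion depends only on its type and its segment. Including the identity, there are at most $6Nn$ choices per insertion. For each sequence $\omega$ of $K$ choices, let $O_\omega$ be the circuit with these insertions, multiplied on the right by $e^{iHt^*}$. Every run again has the form (12).

A segment either contains a boundary between steps, or lies on qubit $j$ between the gates on bonds $j-1$ and $j$ of one step. In the second case, move the Pauli operator to the end of that step. The remaining gates commute with $Z_1\cdots Z_{j-1}$ and only rotate the vectors $f$, so Eq. (11) still applies.

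Thus $O_\omega$ is a product of at most $K$ factors of cross norm at most $\kappa$, and $n$ factors of the form $\hat v[s]$. By Lemma 3 we may take

$$
w^2=\kappa^{2K}e^{7nx^2}\le\kappa^{2K}\,2^{7N^2/n}.
$$

Lemma 4 with $\nu\le(6Nn)^K$ gives Eq. (5).

*Converse.* Divide $A$ into two parts of at most $\lceil M/2\rceil\le K$ sites. Resetting either part at time $t^*$ is a run with $K$ faults. Suppose both runs had $F>3/4$. Applying the decoder to each part separately, padded with fresh zeros, would then give two qubits. Each would have Bell-state fidelity above $3/4$ with the same reference qubit. This is impossible, because the sum of the two Bell projectors has norm $3/2$. ∎

### Expansion in the Noise Strength

We prove Theorem 2 by a fault expansion, a standard method in error correction [22,23].

Write $\mathcal N_l=\mathrm{id}+\mathcal D_l$ and expand the circuit in the maps $\mathcal D_l$. For the exact evolution, use the Dyson series with $\mathcal D_l=\mathcal L_l(t)$. The terms of order $j$ have total diamond norm at most $\mu^j/j!$. For a fixed input, the infidelity $\operatorname{tr}[(1-|\psi\rangle\langle\psi|)\rho_{\rm out}]$ is linear in the evolution. The orders above $r$ therefore contribute at most

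$$
\sum_{j>r}\frac{\mu^j}{j!}\le\left(\frac\mu{r+1}\right)^{r+1}\sum_{j\ge0}\frac{(r+1)^j}{j!}=\left(\frac{e\mu}{r+1}\right)^{r+1}.
$$

For the lower orders, regard each nonzero $\mathcal D$ as a two-qubit map. Its unnormalized Choi matrix is Hermitian and traceless, with trace norm at most $4\|\mathcal D\|_\diamond$. Its operator norm is thus at most $2\|\mathcal D\|_\diamond$. The completely depolarizing channel $\mathcal B$ has Choi matrix equal to the identity divided by 4. Hence

$$
\mathcal B_\pm=\mathcal B\pm\frac{\mathcal D}{8\|\mathcal D\|_\diamond}
$$

are channels, and $\mathcal D=4\|\mathcal D\|_\diamond(\mathcal B_+-\mathcal B_-)$.

The terms of order $j\le r$ are therefore a linear combination of runs with $2r$ faults. The absolute values of the coefficients add up to at most $(8\mu)^j/j!$. Together these orders contribute at most $e^{8\mu}\varepsilon$, which proves Eq. (7).

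For Eq. (8) we may assume $r\ge1$. Equation (6) and $\log_2\Lambda\ge9$ give $\varepsilon\le2^{-M/8}\le2^{-18r}$. For $\mu\le r/6$ we have $e^{8\mu}\le2^{2r}$ and $e\mu/(r+1)<1/2$. Each term in Eq. (7) is then at most $2^{-r-1}$.

For Eq. (9), apply the Dyson series to the joint state vector, in the interaction picture of the bath. Each $H_l(t)$ equals $\|H_l(t)\|$ times the average of two unitaries on the same qubits and the bath. Each run with $2r$ faults leaves a decoded component orthogonal to $|\psi\rangle$ of norm at most $\sqrt\varepsilon$. The triangle inequality and the same tail bound give Eq. (9). ∎

### Wave-Packet Code

We prove Theorem 3. Wave-packet encodings for spin chains were developed in Refs. [24,25], and fixed-parity encodings are a standard way to remove Jordan–Wigner phases [11]. The additional observation here is that a fault at one site can disturb at most two pairs in a train of packets.

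Assign the angle $\phi_j=\arcsin\sqrt{(j-1)/(N-1)}$ to site $j$. For $s\in[0,\pi]$ let $\chi_s=e^{-ihs}|1\rangle$ and $\bar s=\min(s,\pi-s)$. In the spin coherent state $\chi_s$, the variable $j-1$ is binomial with parameters $N-1$ and $\sin^2s$.

The relative entropy between Bernoulli distributions with parameters $\sin^2\phi$ and $\sin^2s$ is at least their Rényi divergence of order $1/2$. The latter equals $-2\ln\cos(\phi-\bar s)\ge(\phi-\bar s)^2$. The Chernoff bound therefore gives

$$
\sum_{j:\,|\phi_j-\bar s|\ge\delta}|\langle j|\chi_s\rangle|^2\le\eta^2:=2e^{-(N-1)\delta^2}.\tag{13}
$$

Set $\delta=\phi_M/(4m)$, so that $(N-1)\delta^2\ge(M-1)/(16m^2)$. We may assume $K\ge1$, since otherwise no protection is needed. We may also assume $\eta<1$, since otherwise Eq. (10) is trivial.

For $l=1,\dots,2m$, let $s_l=(2l-1)\delta$. Let $f_l$ be the normalized restriction of $\chi_{s_l}$ to the window of sites with $|\phi_j-s_l|<\delta$. These windows are disjoint and lie within the first $M$ sites. Also $\|f_l-\chi_{s_l}\|\le\sqrt2\,\eta$. For $a=1,\dots,m$ define

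$$
\tilde Z_a=i\gamma(f_{2a-1})\gamma(if_{2a-1}),\qquad\tilde X_a=i\gamma(if_{2a-1})\gamma(f_{2a}).
$$

These operators obey the Pauli relations of $m$ qubits, in which we store the stabilizer code.

To access these qubits, a ladder of two-site rotations in each window maps $f_l$ to a single site. Then $\tilde X_a$ and $\tilde Z_a$ become Pauli strings, on disjoint intervals for different $a$. A Clifford circuit of size $O(M)$ maps each pair to one physical qubit, and $O(mM)$ swaps collect these qubits. The sender runs this circuit backward. The receiver runs the corresponding circuit for the mirrored modes $e^{-iht^*}f_l$.

At time $t\in[0,t^*]$, consider the disjoint intervals

$$
I_a(t)=\big(t+4(a-1)\delta,\ t+4a\delta\big)\subset(0,\pi).
$$

Say that site $j$ *meets* qubit $a$ if $\phi_j$ or $\pi-\phi_j$ lies in $I_a(t)$. Each site meets at most two qubits. The sites that meet a given qubit are consecutive.

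By Eq. (13), both $e^{-iht}f_{2a-1}$ and $e^{-iht}f_{2a}$ are within $3\eta$ of vectors of norm at most one supported on the sites that meet $a$. A product of two Majorana operators supported on an interval acts only on the qubits of that interval. Thus $\tilde X_a[t]$ and $\tilde Z_a[t]$ are within $6\eta$ of operators acting only on those sites. A fault at time $t$ that avoids those sites has commutator of norm at most $12\eta$ with both.

Move all faults to time zero, and let $O$ be their product. At most $2K$ code qubits are met by a fault. For every other qubit $a$,

$$
\|[O,\tilde X_a]\|\le12K\eta,\qquad\|[O,\tilde Z_a]\|\le12K\eta .
$$

Apply the maps $O\mapsto\frac12(O+\sigma O\sigma)$ for all these operators $\sigma=\tilde X_a,\tilde Z_a$. There are at most $2m$ such maps, and they are commuting contractions. The result $O'$ therefore satisfies $\|O-O'\|\le12mK\eta$.

The operator $O'$ acts on at most $2K$ code qubits, together with the unused degrees of freedom and the environment. A code of distance at least $4K+1$ corrects it exactly. Hence $1-F\le(12mK\eta)^2$, which gives Eq. (10). ∎

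## Data and code availability

No experiments or simulations were performed. All numerical values are quoted from Ref. [5] or are evaluations of the formulas above.

## References

[1] J. Preskill, Quantum computing in the NISQ era and beyond. *Quantum* **2**, 79 (2018).

[2] S. Bose, Quantum communication through an unmodulated spin chain. *Phys. Rev. Lett.* **91**, 207901 (2003).

[3] M. Christandl, N. Datta, A. Ekert and A. J. Landahl, Perfect state transfer in quantum spin networks. *Phys. Rev. Lett.* **92**, 187902 (2004).

[4] D. V. Babukhin and W. V. Pogosov, The effect of quantum noise on algorithmic perfect quantum state transfer on NISQ processors. *Quantum Inf. Process.* **21**, 7 (2022).

[5] Z.-Y. Ge, L.-A. Wu and Z.-M. Wang, Enhanced algorithmic perfect state transfer on IBM quantum computers. arXiv:2508.18626; *Quantum Sci. Technol.* **11**, 025005 (2026). Values are quoted from the arXiv version.

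[6] P. Awuah and K. Guo, Perfect and peak state transfer on IBM quantum hardware. arXiv:2610.20855.

[7] M. Sarkar, T. Pointon and S. Bose, Spin chain quantum communication on a trapped-ion processor. arXiv:2607.12999.

[8] J. Allcock and N. Linden, Quantum communication beyond the localization length in disordered spin chains. *Phys. Rev. Lett.* **102**, 110501 (2009).

[9] C. Keele and A. Kay, Noise reducing encoding strategies for spin chains. arXiv:2111.11700.

[10] C. Marletto, A. Kay and A. Ekert, How to counteract systematic errors in quantum state transfer. arXiv:1202.2978.

[11] A. Kay, Quantum error correction for state transfer in noisy spin chains. *Phys. Rev. A* **93**, 042320 (2016).

[12] A. Kay, Perfect coding for dephased quantum state transfer. *Phys. Rev. A* **97**, 032317 (2018).

[13] A. R. Calderbank and P. W. Shor, Good quantum error-correcting codes exist. *Phys. Rev. A* **54**, 1098 (1996).

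[14] C. Albanese, M. Christandl, N. Datta and A. Ekert, Mirror inversion of quantum states in linear registers. *Phys. Rev. Lett.* **93**, 230502 (2004).

[15] R. Bhatia, *Matrix Analysis* (Springer, 1997).

[16] T. Prosen and I. Pižorn, Operator space entanglement entropy in a transverse Ising chain. *Phys. Rev. A* **76**, 032316 (2007).

[17] J. Dubail, Entanglement scaling of operators: a conformal field theory approach, with a glimpse of simulability of long-time dynamics in 1+1d. *J. Phys. A* **50**, 234001 (2017).

[18] D. Kressner and A. Šušnjara, Fast computation of spectral projectors of banded matrices. *SIAM J. Matrix Anal. Appl.* **38**, 984 (2017).

[19] P. Hayden, M. Horodecki, A. Winter and J. Yard, A decoupling approach to the quantum capacity. *Open Syst. Inf. Dyn.* **15**, 7 (2008).

[20] H. Barnum and E. Knill, Reversing quantum dynamics with near-optimal quantum and classical fidelity. *J. Math. Phys.* **43**, 2097 (2002).

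[21] D. P. DiVincenzo, D. W. Leung and B. M. Terhal, Quantum data hiding. *IEEE Trans. Inf. Theory* **48**, 580 (2002).

[22] E. Knill, R. Laflamme and L. Viola, Theory of quantum error correction for general noise. *Phys. Rev. Lett.* **84**, 2525 (2000).

[23] B. M. Terhal and G. Burkard, Fault-tolerant quantum computation for local non-Markovian noise. *Phys. Rev. A* **71**, 012336 (2005).

[24] T. J. Osborne and N. Linden, Propagation of quantum information through a spin system. *Phys. Rev. A* **69**, 052315 (2004).

[25] H. Yadsan-Appleby and T. J. Osborne, Achievable qubit rates for quantum information wires. *Phys. Rev. A* **85**, 012310 (2012).
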